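# Ideal arrangements: Kac–Moody root systems, affine ideals, and flag-accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Barakat, Cuntz, Hoge and Terao proved that every ideal of a finite root poset defines a free arrangement, with exponents dual to the height distribution. We give a necessary and sufficient condition for freeness of a finite ideal of real roots in any symmetrizable Kac–Moody root system, with exponents and a basis. In untwisted affine type we treat all finite ideals, which extends the ideal-Shi theorem of Abe and Terao. In finite type we prove the conjecture of Mücksch, Röhrle and Tran that ideal arrangements are flag-accurate.

## 1. Results

Let $\mathfrak g$ be a complex symmetrizable Kac–Moody algebra modulo its centre [Kac]. Write $V$ for its Cartan subalgebra, $\alpha_i$ for the simple roots (a basis of $V^*$), $e_i,f_i$ for the Chevalley generators, and $\Delta^+$ for the positive roots. Put $\alpha\le\beta$ if $\beta-\alpha$ is a nonnegative combination of simple roots.

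An *ideal* is a finite downward closed set $I\subseteq\Delta^+$. It is *real* if it contains no imaginary root. Let $\mathcal A(I)$ consist of the hyperplanes $H_\alpha=\ker\alpha$, $\alpha\in I$. Let $i_j$ be the number of roots of height $j$ in $I$, and $i_0=\dim V$. The multiset $\mathcal{DP}(I)$ contains $j$ exactly $i_j-i_{j+1}$ times.

### Previous work

In finite type, $\mathcal A(I)$ is free with exponents $\mathcal{DP}(I)$ [ABCHT]. The strongest later results known to us are these.

* **Larger classes.** Ideal-Shi arrangements are free [AT], which generalizes Yoshinaga's theorem on Shi and Catalan arrangements [Y1]. Freeness between Shi and Catalan is characterized in [Y3, ATr]; see also [ANN] for type $A$. Slofstra [Sl] treats coconvex subsets of finite root systems. Cuntz and Kühne [CK] classify the free connected subgraph arrangements. For a tree, such an arrangement comes from the single real ideal $\{\alpha:\alpha\le\sum\alpha_i\}$.
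* **Stronger conclusions.** In finite type, $\mathcal A(I)$ is inductively free [CRS] and accurate [MR], and explicit bases are known [EHNT]. Mücksch, Röhrle and Tran conjectured that it is flag-accurate, and even ind-flag-accurate [MRT, Conjectures 1.10, 1.11]. They verified this up to rank 8 and rank 6 respectively.

Here a free arrangement $\mathcal A$ with exponents $d_1\le\dots\le d_n$ is *flag-accurate* if it has a maximal chain of flats $X$ such that each restriction $\mathcal A^X$ is free with exponents $d_1,\dots,d_{\dim X}$. It is *ind-flag-accurate* if the chain can be chosen with all these restrictions inductively free.

### Real ideals

Put $\mathfrak n_I=\mathfrak n^+/\bigoplus_{\alpha\in\Delta^+\setminus I}\mathfrak g_\alpha$, $\ \mathfrak b_I=V\ltimes\mathfrak n_I$ and $e=\sum e_i$. Let $S=\mathbb C[V]$. We regard $x\in V$ as a variable and identify $\operatorname{Der}S$ with $S\otimes V$.

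**Theorem A.** *For a real ideal $I$ the following are equivalent.*

* *(a) $\mathcal A(I)$ is free.*
* *(b) For every ideal $I'\subseteq I$, the maximal elements of $I'$ are linearly independent, and their span contains no other element of $I'$.*
* *(c) For every $j$, the roots of height $j$ in $I$ are linearly independent, and their span contains no root of $I$ of smaller height.*
* *(d) $[e,\mathfrak b_I]=\mathfrak n_I$.*

*In that case the exponents are $\mathcal{DP}(I)$. Let $\sigma:\mathfrak n_I\to\mathfrak b_I$ be a right inverse of $\operatorname{ad}e$ that lowers height by one. As $z$ runs through a height-homogeneous basis of $\ker(\operatorname{ad}e|\mathfrak b_I)$, the vector fields*
$$(-\sigma\circ\operatorname{ad}x)^{\operatorname{ht}z}(z)\in S\otimes V$$
*form a basis of the logarithmic derivation module $D(\mathcal A(I))$.*

In finite type, (d) always holds because $e$ lies in a principal $\mathfrak{sl}_2$ [Ko]. So Theorem A contains the theorem of [ABCHT].

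*Example.* In type $E_n$, $n\ge9$, the roots of height at most 6 give a free arrangement with exponents $(1,6,\dots,6)$. Indeed, passing from $E_{n-1}$ to $E_n$ adds one chain of roots of heights $1,\dots,6$, so (d) follows inductively from $E_8$. The roots of height at most 7 give a nonfree arrangement, since $i_7=n>i_6$.

### Affine ideals

Let $\Phi$ be an irreducible finite root system of rank $\ell\ge2$, with Coxeter number $h$. Let $\Delta$ be its untwisted affinization, with simple roots $\alpha_0,\dots,\alpha_\ell$ and null root $\delta$. The roots strictly between $0$ and $\delta$ form the poset $P=\Phi^+\cup(\delta-\Phi^+)$.

Every positive real root is uniquely $j\delta+\gamma$ with $j\geq 0$ and $\gamma\in P$. Hence the ideals of $\Delta^+$ are exactly the sets
$$\{\beta\in\Delta^+:\beta\le k\delta\}\cup(k\delta+I),\qquad k\ge0,\quad I\text{ an ideal of }P.$$
Let $\mathcal A_k(I)$ be the arrangement of this ideal, with $H_\delta$ adjoined if $k=0$. Thus every ideal not covered by Theorem A gives some $\mathcal A_k(I)$. Define
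$$I^*=\{\gamma\in P:\delta-\gamma\notin I\},\qquad U=I\cap I^*,$$
$$\Sigma_+=\{\alpha\in\Phi^+:\alpha,\ \delta-\alpha\in I\},\qquad \Sigma_-=\{\alpha\in\Phi^+:\alpha,\ \delta-\alpha\notin I\}.$$
The map $I\mapsto I^*$ is an involution on ideals of $P$. It fixes $U$ and exchanges $\Sigma_+$ and $\Sigma_-$. We call a subset of $\Phi^+$ free if its arrangement in $\mathbb C^\ell$ is free.

**Theorem B.**

1. *$\mathcal A_k(I)$ is free if and only if both of the following hold:*
   * *(F) $\Phi^+\setminus\Sigma_+$ and $\Phi^+\setminus\Sigma_-$ are free;*
   * *(T) no three elements of $U$ have $\delta$ in their span.*

   *The exponents are then $(1,kh+d_1,\dots,kh+d_\ell)$, where, as multisets,*
$$d\uplus\exp(\Phi^+)=\exp(\Phi^+\setminus\Sigma_-)\uplus\bigl(h-\exp(\Phi^+\setminus\Sigma_+)\bigr).$$
2. *If $I$ omits some $\alpha_i$, then $\mathcal A_k(I)$ is free with $d=\mathcal{DP}(I)$. If $I^*$ omits some $\alpha_i$, it is free with $d=h-\mathcal{DP}(I^*)$. Here $\mathcal{DP}$ is formed with $i_0=\ell$.*
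3. *Unless $\Phi$ has type $A_\ell$ or $C_\ell$ with $\ell\ge3$, there are no other free cases.*

The ideal-Shi theorem [AT] is the case $i=0$ of part 2. Other nodes give new families. For instance, $A_8\subset\tilde E_8$ gives exponents $(1,30k+1,\dots,30k+8)$.

The exceptions in part 3 do occur. In $\tilde A_3$, the simple roots together with $\alpha_0+\alpha_1$ and $\alpha_2+\alpha_3$ give $d=(2,2,2)$. In $\tilde C_3$, the ten positive roots with all coefficients at most 1 give $d=(3,3,4)$.

### Finite type

**Theorem C.** *Every ideal arrangement of a finite root system is flag-accurate. In types $A,B,C,D$ it is ind-flag-accurate.*

We prove the classical types in all ranks. For the exceptional types we use the published computation for rank at most 8 [MRT, Theorem 4.8]. We do not settle ind-flag-accuracy for $E_7$ and $E_8$.

## 2. Proof of Theorem A

Let $\Pi$ be a plane spanned by real roots, and $\Psi$ the set of real roots in $\Pi$. By the theory of reflection subgroups [Dy], $\Psi$ is the real root system of a base of positive roots with pairwise nonpositive inner products. This base has two elements $\gamma_1,\gamma_2$: of three, one would be a positive combination of the others and so would have nonpositive norm. Write $\operatorname{ht}_\Pi$ for the height in this base.

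The first lemma extends the local-global formula of [ABCHT].

**Lemma 1.** *Let $\beta$ be a positive real root.*

*(i) $\operatorname{ht}\beta-1=\sum_{\Pi\ni\beta}(\operatorname{ht}_\Pi\beta-1)$.*

*(ii) Suppose $\beta\in\Pi$ is maximal in an ideal $J$, and either $\Psi$ is finite or $J$ is real. Then $\max(|J\cap\Psi|-2,\,0)=\operatorname{ht}_\Pi\beta-1$.*

*Proof.* (i) Induction on the length of $w$ gives
$$\operatorname{ht}\lambda-\operatorname{ht}w\lambda=\sum_{\gamma>0,\ w\gamma<0}\langle\lambda,\gamma^\vee\rangle .$$
Take $\lambda=\beta$ and $w=s_\beta$, and remove the term $\gamma=\beta$. The remaining terms sum to $2(\operatorname{ht}\beta-1)$. Group them by the plane spanned by $\beta$ and $\gamma$, and apply the same identity in each $\Psi$.

(ii) The set $J\cap\Psi$ is an ideal for the order of $\Psi$, and $\beta$ is maximal in it. If $\Psi$ is finite, then $\Psi^+$ consists of $\gamma_1,\gamma_2$ and a chain above both, of heights $2,3,\dots$. The formula follows.

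Suppose $\Psi$ is infinite and $J$ is real. Number the base so that $a=-\langle\gamma_2,\gamma_1^\vee\rangle\ge b=-\langle\gamma_1,\gamma_2^\vee\rangle$. Then $ab\ge4$. Root strings are unbroken, so $\gamma_2+j\gamma_1\in\Delta^+$ for $0\le j\le a$.

If $b\ge2$, the root $\gamma_1+\gamma_2$ has nonpositive norm, so it is imaginary. It lies below every nonsimple root of $\Psi^+$. If $b=1$, the root $2\gamma_1+\gamma_2$ is imaginary and lies below every nonsimple root of $\Psi^+$ except $\gamma_1+\gamma_2$. In both cases $J\cap\Psi\subseteq\{\gamma_1,\gamma_2,\gamma_1+\gamma_2\}$, and the formula follows. ∎

In particular, if $\beta$ is maximal in a real ideal $I$, then
$$|I|-1-|\mathcal A(I)^{H_\beta}|=\sum_{Y\in\mathcal A(I)^{H_\beta}}\bigl(|\mathcal A(I)_Y|-2\bigr)=\operatorname{ht}\beta-1.\tag{1}$$

We now study the centralizer of $x+e$. This family goes back to Kostant, and the automorphism $\tau$ below is the Weyl group action familiar from Miura opers.

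**Lemma 2.** *Let $\beta$ be a positive real root, and suppose it is the only positive root vanishing at $x\in V$. If $v+u\in V\oplus\prod_{\alpha>0}\mathfrak g_\alpha$ commutes with $x+e$, then $\beta(v)=0$.*

*Proof.* The $\alpha_i$-component of the commutator gives $\alpha_i(x)u_{\alpha_i}=\alpha_i(v)e_i$. This settles the case where $\beta$ is simple.

Otherwise choose $i$ such that $s_i\beta$ is positive and of smaller height, and put $t=\alpha_i(x)\neq0$. The automorphism $\tau=\exp(t\operatorname{ad}f_i)$ acts on $\mathbb Cf_i\oplus V\oplus\prod\mathfrak g_\alpha$ and preserves $\prod_{\alpha\ne\alpha_i}\mathfrak g_\alpha$, since $\alpha_i$-strings are finite. We have
$$\tau v=v+t\alpha_i(v)f_i,\qquad \tau e_i=e_i-t\alpha_i^\vee-t^2f_i,\qquad\tau e_j=e_j\quad(j\ne i).$$
Hence $\tau(x+e)=s_ix+e$ and $\tau(v+u)\in s_iv+\prod\mathfrak g_\alpha$. By induction on height, $(s_i\beta)(s_iv)=0$. ∎

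For a real ideal $I$ consider
$$\varphi_I=\operatorname{ad}(x+e):S\otimes\mathfrak b_I\longrightarrow S\otimes\mathfrak n_I,$$
with kernel $K_I$ and cokernel $C_I$. This map has degree one for the grading by polynomial degree plus height. On $S\otimes\mathfrak n_I$ it is triangular with determinant $\prod_{\alpha\in I}\alpha$. So projection embeds $K_I$ in $S\otimes V$.

**Proposition 3.** *Under this embedding $K_I=D(\mathcal A(I))$. The support of $C_I$ is empty or has codimension at least 3.*

*Proof.* We use induction on $|I|$, the empty ideal being trivial. Let $\beta$ be maximal in $I$. Put $I'=I\setminus\{\beta\}$, $\ D'=D(\mathcal A(I'))$ and $\bar S=S/(\beta)$. On $S\otimes\mathfrak g_\beta$ the map $\varphi_I$ is multiplication by $\beta$. The snake lemma gives an exact sequence
$$0\to K_I\to D'\xrightarrow{\ \lambda\ }\bar S\to C_I\to C_{I'}\to0,$$
in which $\lambda$ lowers polynomial degree by $\operatorname{ht}\beta-1$. Define $\mu:D'\to\bar S$ by $\mu(\theta)=\theta(\beta)$. Its kernel is $D(\mathcal A(I))$.

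*Step 1: $\ker\lambda=\ker\mu$.* Let $\theta\in K_I$, and let $x\in H_\beta$ lie on no other root hyperplane of $\Delta$. Such points are dense in $H_\beta$. Evaluation at $x$ gives an element of $\mathfrak b_I$ that commutes with $x+e$ and has $V$-component $\theta(x)$. The operator $\operatorname{ad}(x+e)$ is bijective on $\prod_{\alpha\in\Delta^+\setminus I}\mathfrak g_\alpha$, being triangular with nonzero diagonal. So this element lifts to an element of $V\oplus\prod\mathfrak g_\alpha$ commuting with $x+e$. Lemma 2 gives $\mu(\theta)=0$.

Now localize at the prime $(\beta)$. Then $D'$ becomes $S_{(\beta)}\otimes V$, and $\lambda,\mu$ induce linear functionals on $\kappa\otimes V$, where $\kappa=\operatorname{Frac}\bar S$. We have $\mu\neq0$ and $\ker\lambda\subseteq\ker\mu$. So $\lambda=c\mu$ with $c\in\kappa^\times$ homogeneous of degree $1-\operatorname{ht}\beta$. This proves the first assertion.

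*Step 2: the elements of $\operatorname{im}\lambda$ have no common factor.* For $Y\in\mathcal A(I)^{H_\beta}$ let $f_Y\in\bar S$ be a linear form defining $Y$. Put
$$B=\prod_Y f_Y^{\,|\mathcal A(I)_Y|-2}.$$
By a result of Terao, $B$ divides every $\mu(\theta)$ [OT, p. 114].

In fact $B$ is their greatest common divisor. To see this, let $Q'=\prod_{\gamma\in I'}\gamma$ and take $v\in V$ with $\beta(v)=1$. The field $Q'\partial_v$ excludes prime factors other than the $f_Y$. Given $Y$, take $\gamma\in I'$ vanishing on $Y$, and choose $v$ so that also $\gamma(v)=0$. Then $(Q'/\gamma)\partial_v\in D'$, and its image under $\mu$ has order exactly $|\mathcal A(I)_Y|-2$ along $Y$.

Since $c\mu(\theta)\in\bar S$ for all $\theta$, we get $cB\in\bar S$. By (1), $cB$ has degree zero, so it is a nonzero constant. Thus $\operatorname{im}\lambda$ has greatest common divisor 1, and $\operatorname{coker}\lambda$ is supported in codimension at least 2 in $H_\beta$. The exact sequence completes the induction. ∎

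*Proof of Theorem A.*

**(a)⇒(d).** If $K_I$ is free, then $C_I$ has projective dimension at most 2. So its associated primes have height at most 2, and Proposition 3 forces $C_I=0$. Setting $x=0$ gives (d).

**(d)⇒(a), the exponents and the basis.** By the graded Nakayama lemma, $C_I=0$. So $\varphi_I$ splits, $K_I$ is free, and evaluation at $0$ identifies $K_I/S_+K_I$ with $\ker(\operatorname{ad}e|\mathfrak b_I)$. This space has dimension $i_j-i_{j+1}$ in height $j$. For $z$ in it of height $d$, the sum $\sum_{j=0}^d(-\sigma\operatorname{ad}x)^jz$ is killed by $\varphi_I$, by telescoping. It equals $z$ at $x=0$, and its $V$-component is the stated vector field.

**(d)⇒(b).** Condition (d) passes to subideals, so we may take $I'=I$. Since $C_I=0$, the map $\operatorname{ad}(x+e):\mathfrak b_I\to\mathfrak n_I$ is onto for every $x\in V$.

Let $T$ be the set of maximal elements of $I$, and put $F=I\cap\operatorname{span}T$ and $X=\bigcap_{\beta\in T}H_\beta$. Let $\mathfrak m_T\subseteq\mathfrak m_F\subseteq\mathfrak n_I$ be the corresponding sums of root spaces. Note that $\mathfrak m_T$ is central in $\mathfrak n_I$.

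Choose $x\in X$ so that the roots of $I$ vanishing at $x$ are exactly those in $F$. Conjugating by $\exp\operatorname{ad}\mathfrak n_I$, one height at a time, we can bring $x+e$ to the form $x+e'$ with $e'\in\mathfrak m_F$. As $e'$ commutes with $x$, surjectivity passes to the zero eigenspace of $\operatorname{ad}x$. So
$$\operatorname{ad}e':V\oplus\mathfrak m_F\to\mathfrak m_F$$
is onto, and its kernel has dimension $\dim V$.

This kernel contains $X\oplus\mathfrak m_T$, which has dimension $\dim V-\operatorname{rank}T+|T|$. Hence $T$ is independent and the kernel equals $X\oplus\mathfrak m_T$. The kernel also contains $e'$, so $e'\in\mathfrak m_T$. The image then lies in $\mathfrak m_T$, which gives $F=T$.

**(b)⇒(c).** Apply (b) to the ideal of roots of $I$ of height at most $j$.

**(c)⇒(a).** We use the multiple addition theorem [ABCHT, Theorem 3.1]. Let $\mathcal A'$ be free with largest exponent $d$. Add $q$ hyperplanes $H$ whose defining forms are independent and span no defining form of $\mathcal A'$, and suppose that each satisfies $|\mathcal A'|-|(\mathcal A'\cup\{H\})^H|=d$. The theorem says that the result is free, with $q$ exponents raised from $d$ to $d+1$. By (c) and (1), it applies when the roots of $I$ are added one height at a time. ∎

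## 3. Orthogonal changes of an odd multiplicity

In this section $S$ is the polynomial ring of the reflection representation of the Weyl group $W$ of $\Phi$. For $m:\Phi^+\to\mathbb Z_{\ge0}$ put
$$D(m)=\{\theta\in\operatorname{Der}S:\theta(\alpha)\in\alpha^{m(\alpha)}S\ \text{ for all }\alpha\}.$$
This module is reflexive. Its dual consists of the rational 1-forms $\omega$, regular off the arrangement, such that $d\alpha\wedge\omega$ and $\alpha^{m(\alpha)}\omega$ are regular along each $H_\alpha$ [Z]. We use two known results.

* $D(2k+1)$ has a $W$-invariant basis [T].
* For $\Sigma\subseteq\Phi^+$, the module $D(2k\pm1_\Sigma)$ is free if and only if $\Sigma$ is free, and then its exponents are $kh\pm\exp\Sigma$. Here $k\geq1$ for the minus sign [AY1, Corollary 12].

Let $\Sigma_+,\Sigma_-\subseteq\Phi^+$ be any two mutually orthogonal sets. Put $c=2k+1$ and
$$M_0=D(c),\qquad M_\pm=D(c\pm1_{\Sigma_\pm}),\qquad M=D(c+1_{\Sigma_+}-1_{\Sigma_-}).$$
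Then $M_0\cap M=M_+$ and $M_0+M\subseteq M_-$.

**Proposition 4.** *$M$ is free if and only if $M_+$ and $M_-$ are free. In that case $M\oplus M_0\cong M_+\oplus M_-$ as graded modules.*

*Proof.* **Necessity.** Suppose $M$ is free. Let $\Gamma$ be generated by the reflections in $\Sigma_-$. It fixes each root of $\Sigma_+$. The module $M_+$ is the kernel of
$$M_0\to\bigoplus_{\alpha\in\Sigma_+}S/(\alpha^{c+1}),\qquad\theta\mapsto(\theta(\alpha))_\alpha .$$
In an invariant basis of $M_0$, this map is defined over $S^\Gamma$. As $S$ is free over $S^\Gamma$, we get $M_+=S\otimes_{S^\Gamma}M_+^\Gamma$.

If $\theta$ is $\Gamma$-invariant and $s_\beta\in\Gamma$, then $\theta(\beta)$ is odd under $s_\beta$. Since $c$ is odd, divisibility of $\theta(\beta)$ by $\beta^{c-1}$ implies divisibility by $\beta^c$. Hence averaging over $\Gamma$ is an $S^\Gamma$-linear retraction of $M$ onto $M_+^\Gamma$. So $M_+^\Gamma$ is a graded projective, hence free, $S^\Gamma$-module. Thus $M_+$ is free.

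For $M_-$ we argue dually. Let $\Gamma$ now be generated by the reflections in $\Sigma_+$, and put $Q=\prod_{\alpha\in\Phi^+}\alpha$. Then $M_-^\vee$ is the kernel of
$$M_0^\vee\to\bigoplus_{\beta\in\Sigma_-}S/(\beta^{c+1}),\qquad\omega\mapsto\bigl(Q^{2c}\langle\omega,\beta^\vee\rangle\bigr)_\beta,$$
which is again defined over $S^\Gamma$. For invariant $\omega$ and $s_\alpha\in\Gamma$, the function $\langle\omega,\alpha^\vee\rangle$ is odd under $s_\alpha$. So its pole order along $H_\alpha$ cannot be the even number $c+1$. Averaging therefore retracts $M^\vee$ onto $(M_-^\vee)^\Gamma$. As before, $M_-^\vee$ is free, and hence so is $M_-$.

**Sufficiency.** Suppose $M_\pm$ are free. It suffices to prove $M_0+M=M_-$, since then
$$0\to M_+\to M_0\oplus M\to M_-\to0$$
is exact and splits.

Put $Q_\pm=\prod_{\alpha\in\Sigma_\pm}\alpha$. The module $N=M_0/M_+$ has projective dimension at most 1 and embeds in $\bigoplus_{\alpha\in\Sigma_+}S/(\alpha)$. So $Q_-$ is a nonzerodivisor on $N$, and $N/Q_-N$ has projective dimension at most 2. This quotient is killed by $Q_+$ and $Q_-$. Its associated primes are therefore of the form $(\alpha,\beta)$ with $\alpha\in\Sigma_+$ and $\beta\in\Sigma_-$.

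For $\eta\in M_-$ we have $Q_-\eta\in M_0$, and $Q_-\eta\in M_+$ exactly when $\eta\in M$. So multiplication by $Q_-$ embeds $M_-/(M_0+M)$ in $N/Q_-N$. It is thus enough to prove $M_0+M=M_-$ after localizing at each $(\alpha,\beta)$. This reduces us to a root system of rank two with $\Sigma_+=\{\alpha\}$ and $\Sigma_-=\{\beta\}$.

For $A_1\times A_1$ the equality is clear. Otherwise the rank two system has Coxeter number $h'\ge4$, and the exponents of $M_-,M_0,M_+$ are
$$kh'+(1,h'-2),\qquad kh'+(1,h'-1),\qquad kh'+(2,h'-1).$$
So $M_0$ has an element outside $M$ in the lowest degree of $M_-$. Now $M_-/M$ is a graded submodule of $\alpha^cS/\alpha^{c+1}S$, and $S/(\alpha)$ is a polynomial ring in one variable. Hence that element generates $M_-/M$. ∎

## 4. Proof of Theorem B

The Ziegler restriction of $\mathcal A_k(I)$ to $H_\delta$ is the Weyl arrangement with multiplicity $2k+1+1_{\Sigma_+}-1_{\Sigma_-}$. We use the following standard facts about a central arrangement containing $H_\delta$.

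* **(Z1)** It is free with exponents $(1,d)$ if and only if its Ziegler restriction is free with exponents $d$ and its localizations at codimension three flats inside $H_\delta$ are free [Z; AY2, Theorem 4.1]. In that case every logarithmic derivation of the Ziegler restriction lifts to a logarithmic derivation killing $\delta$ [Z].
* **(Z2)** In dimension three, it is free if and only if the product of the two exponents of the Ziegler restriction equals $b_2=\sum_p(m_p-1)$ [Y2]. Here $p$ runs over the intersection points in the plane $\delta=1$, and $m_p$ is the number of lines through $p$.

For any irreducible subsystem $\Psi\subseteq\Phi$, the set $I\cap(\Psi+\mathbb Z\delta)$ is an ideal of the poset $P$ of $\Psi$. Its sets $U$ and $\Sigma_\pm$ are obtained by intersection. So the next lemma applies in every such $\Psi$.

**Lemma 5.** *Let $\alpha\in\Sigma_+$ and $\beta\in\Sigma_-$. Then $\alpha$ and $\beta$ are orthogonal and incomparable, and $\alpha+\beta\not\le\tilde\alpha$, where $\tilde\alpha$ is the highest root. In particular, they lie in no irreducible subsystem of rank two.*

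*Proof.* Let $\gamma\in\{\alpha,\delta-\alpha\}$ and $\gamma'\in\{\beta,\delta-\beta\}$. Since $I$ is an ideal, $\gamma'\le\gamma$ is impossible. So is $\gamma\le\gamma'$, which means $\delta-\gamma'\le\delta-\gamma$. As $\delta=\alpha_0+\tilde\alpha$, this gives the two order statements. They imply that neither $\alpha-\beta$ nor $\alpha+\beta$ is a root, so $\alpha\perp\beta$. In an irreducible system of rank two, the only incomparable positive roots are the simple roots, and these are not orthogonal. ∎

**Lemma 6.** *If $\Sigma_+=\emptyset$ and $\mathcal A_0(I)$ is free, then $\delta\notin\operatorname{span}I$.*

*Proof.* All Ziegler multiplicities are at most 1. By (Z1), the Euler field of $H_\delta$ lifts to some $\eta\in D(\mathcal A_0(I))$ of degree one with $\eta(\delta)=0$. The Euler field of $V$ minus $\eta$ vanishes on $H_\delta$, so it equals $\delta\,\partial_v$ for a vector $v$ with $\delta(v)=1$. This field is logarithmic, so $\gamma(v)=0$ for all $\gamma\in I$. ∎

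**Lemma 7.** *If $\ell=2$, then $\mathcal A_k(I)$ is free if and only if $\delta\notin\operatorname{span}U$.*

*Proof.* We first compute $b_2$. Let $\gamma$ be maximal in $I$ and put $\beta=k\delta+\gamma$. Let $\varepsilon=1$ if $\delta-\gamma\in I$, and $\varepsilon=0$ otherwise. There are $2kh+|I|-1$ lines besides that of $\beta$, and $2k+\varepsilon$ of them are parallel to it.

In the plane spanned by $\beta$ and $\delta$, the base is $\gamma,\delta-\gamma$, and $\beta$ has height $2k+1$. Every other plane through $\beta$ contains only finitely many roots. By Lemma 1, the number of intersection points on the line of $\beta$ is
$$(2kh+|I|-1-2k-\varepsilon)-(\operatorname{ht}\beta-1-2k)=kh+|I|-\operatorname{ht}\gamma-\varepsilon .$$
This is the increase in $b_2$ when that line is added.

Put
$$b(I)=\binom{|I|+1}{2}-\sum_{\gamma\in I}\operatorname{ht}\gamma-|\Sigma_+|.$$
We have $|I^*|=2h-|I|$, $\ |\Sigma_-|=h-|I|+|\Sigma_+|$ and $\sum_{I^*}\operatorname{ht}=h^2-h|I|+\sum_I\operatorname{ht}$. Hence $b(I^*)=h^2-h|I|+b(I)$, and in particular $b(P)=h^2$. Since $\mathcal A_k(P)=\mathcal A_{k+1}(\emptyset)$, induction gives
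$$b_2(\mathcal A_k(I))=(kh)^2+kh|I|+b(I),$$
$$b_2(\mathcal A_k(I^*))=((k+1)h)^2-(k+1)h|I|+b(I).$$

By Lemma 5, one of $\Sigma_\pm$ is empty. So it suffices to treat both $I$ and $I^*$ under the assumption $\Sigma_+=\emptyset$, that is, $U=I$. Let $(d_1,d_2)=\exp(\Phi^+\setminus\Sigma_-)$. The two Ziegler restrictions have exponents $kh+d_i$ and $(k+1)h-d_i$.

By (Z2), each of $\mathcal A_k(I)$ and $\mathcal A_k(I^*)$ is free exactly when $b(I)=d_1d_2$, that is, exactly when $\mathcal A_0(I)$ is free. By Lemma 6 this requires $\delta\notin\operatorname{span}I$. Conversely, if $\delta\notin\operatorname{span}I$, then $\mathcal A_0(I)$ is a product of arrangements of rank at most two, so it is free. ∎

**Part 1.** By Lemma 5, Proposition 4 and [AY1], the Ziegler restriction is free exactly when (F) holds, and its exponents are then $kh+d_i$. The localizations in (Z1) correspond to the rank two systems $\Psi$ obtained by intersecting $\Phi$ with planes. If $\Psi=A_1\times A_1$, the localization is the cone over a grid, which is free, and (T) holds trivially in $\Psi$. If $\Psi$ is irreducible, Lemma 7 applies. A triple violating (T) lies in some $\Psi+\mathbb Z\delta$. So the local condition in (Z1) is equivalent to (T).

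**Part 2.** If $I$ omits $\alpha_i$, it is an ideal of the finite root system with the other $\ell$ simple roots. The span of that system does not contain $\delta$. Hence $\Sigma_+=\emptyset$, condition (T) holds, and restriction to $H_\delta$ identifies this finite ideal arrangement with that of $\Phi^+\setminus\Sigma_-$. Now use Theorem A, part 1, and the symmetry $h-\exp(\Phi^+)=\exp(\Phi^+)$. The case of $I^*$ is dual.

**Part 3.** Assume (F) and (T). We show that one of $\Sigma_\pm$ is empty. Suppose instead that $\alpha\in\Sigma_+$ and $\beta\in\Sigma_-$.

*Claim 1: $\alpha,\beta$ lie in no subsystem $B_3$.* Work inside such a subsystem, with simple roots $x_1-x_2,\ x_2-x_3,\ x_3$. The only incomparable pair whose sum is not $\le x_1+x_2$ is $\{x_1,\ x_2+x_3\}$. By Lemma 5, this pair is all of $\Sigma_+\cup\Sigma_-$.

The ideal $I$ contains $x_2$, which lies below both. It contains all affine simple roots, since it contains $\alpha$ and $\delta-\alpha$. So $\delta-x_1-x_2$, $\ x_1-x_2$ and $x_2$ lie in $U$. This contradicts (T).

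*Claim 2: if $\alpha,\beta$ lie in a subsystem $D_4$, then $\Sigma_+\cup\Sigma_-$ meets it in exactly three mutually orthogonal roots.* Work inside $D_4$, and write $\delta=2a+a_0+a_1+a_2+a_3$ in its affine simple roots. By Lemma 5, $\alpha$ and $\beta$ are incomparable and both involve a common $a_i$. So we may take $\alpha=a+a_1+a_2$ and $\beta=a+a_1+a_3$. For the same reason, the only other possible element of $\Sigma_+\cup\Sigma_-$ is $\gamma=a+a_2+a_3$.

Hence $a_1,\ a_3,\ a+a_0,\ a+a_2$, each of which lies below $\alpha$ or $\delta-\alpha$, belong to $U$. Now
$$\delta=\gamma+(a+a_0)+a_1=(\delta-\gamma)+(a+a_2)+a_3 .$$
By (T), neither $\gamma$ nor $\delta-\gamma$ is in $U$. So $\gamma\in\Sigma_+\cup\Sigma_-$, which proves the claim.

We now go through the types.

* **$G_2$ and $F_4$.** Every orthogonal pair lies in a $G_2$, $B_2$ or $B_3$. This contradicts Lemma 5 or Claim 1.
* **$D$ and $E$.** Every orthogonal pair lies in a $D_4$. (In type $E$ all orthogonal pairs are conjugate.) By Claim 2, one of $\Sigma_\pm$ meets this $D_4$ in exactly two orthogonal roots. These lie in an $A_3\subset D_4$, and their complement in $A_3$ is the graphic arrangement of a 4-cycle. This is a nonfree localization, contradicting (F).
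* **$B$.** By Lemma 5 and Claim 1, $\alpha$ and $\beta$ are long roots involving disjoint pairs of coordinates. So they lie in a $D_4$. The third root given by Claim 2 involves the same coordinates as one of them, say $\alpha$ (otherwise pass to $I^*$). By Lemma 5 both positive roots $x_i\pm x_j$ on these coordinates lie in $\Sigma_+$. Since $x_i\le x_i+x_j$ and $\delta-x_i\le\delta-(x_i-x_j)$, we get $x_i\in\Sigma_+$. But $x_i$ and $\beta$ lie in a $B_3$, contradicting Claim 1.

So, after passing to $I^*$ if necessary, $\Sigma_+=\emptyset$. By part 1, $\mathcal A_0(I)$ is free. By Lemma 6, $I$ omits a simple root. ∎

## 5. Proof of Theorem C

Ideal arrangements are not closed under restriction, so we work in a larger class.

Put $x_0=0$ and $x_{-j}=-x_j$. A *diagram* is a sequence of *rows* $R_u\subseteq\{w\in\mathbb Z:|w|<u\}$, $1\le u\le n$, satisfying (D1)–(D3) below. We set $R_{n+1}=\emptyset$. The *pivot* $p\le n+1$ is the first index with $0\notin R_p$.

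* **(D1)** If $w\in R_{u+1}$ and $|w|<u$, then $w\in R_u$.
* **(D2)** If $j\geq1$ and $-j\in R_u$, then $\pm1,\dots,\pm j\in R_u$.
* **(D3)** If $-p\in R_u$, then $1,\dots,u-1\in R_u$.

The arrangement of the diagram consists of the hyperplanes $x_u=x_w$ in $\mathbb C^n$, for $w\in R_u$. The rows containing $-p$ are $p+1,\dots,p+t$ for some $t\ge0$. Define the *weights*
$$d_u=|R_u\setminus\{-p\}|\quad(u\ne p),\qquad d_p=|R_p|+t\quad(\text{if }p\le n).$$

**Every classical ideal gives a diagram.** Take the simple roots $x_{u+1}-x_u$, together with $x_1$, $2x_1$ or $x_2+x_1$ in types $B$, $C$, $D$ respectively. Let $R_u$ record the hyperplanes $x_u=x_w$ of the ideal.

In type $D$, the rows containing $1$ and the rows containing $-1$ form two nested intervals. After the automorphism $x_1\mapsto-x_1$ we may assume that $-1\in R_u$ implies $1\in R_u$. In all types, (D1) and (D2) now follow from the root order. In type $D$ we have $p=1$, and (D3) follows from $x_u-x_1\ge x_u-x_j$. In the other types $-p$ never occurs.

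**Proposition 8.** *A nonempty diagram arrangement has a hyperplane $H$ such that the deletion of $H$ and the restriction to $H$ are both diagram arrangements. The deletion has the same multiset of weights with one largest weight lowered by 1. The restriction has the same multiset with one largest weight removed.*

*Proof.* Let $i$ be the last index of largest weight. If $t\ge1$, then $|R_p|=2p-2$ and $d_p=2p-2+t\le d_{p+t}$, so $i\ne p$. Hence in all cases
$$|R_i\setminus\{-p\}|=d_i>|R_{i+1}\setminus\{-p\}|.$$
In particular $R_i\setminus R_{i+1}\neq\emptyset$. Also $-i\notin R_{i+1}$, since otherwise (D2) would make the right side at least $2i-1\ge d_i$. By (D1) and (D2),
$$\text{no row contains }-u\text{ with }u\ge i.\tag{2}$$
We call the rows with index greater than $i$ *later rows*.

**Case 1: $R_i\setminus R_{i+1}$ has no negative element.** Choose $j\ge0$ in it, and let $H$ be $x_i=x_j$. If $j>0$, then neither $-j$ nor $-p$ lies in $R_i$: either would also lie in $R_{i+1}$ and force $j\in R_{i+1}$. If $j=0$, then $p=i+1$.

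*Deletion.* Removing $j$ from $R_i$ preserves the axioms and lowers only $d_i$. When $j=0$ the pivot becomes $i$, but by (2) the negative of neither pivot occurs.

*Restriction.* Let $w\in R_i\setminus\{j\}$. The hyperplane $x_j=x_w$ already occurs in an earlier row. Indeed, if $|w|<j$ then $w\in R_j$. Otherwise $j\in R_{|w|}$, and either $j=0$ or $w>j$.

So the restriction is obtained by removing row $i$, replacing the entry $i$ by $j$ in later rows, and renumbering. Later rows did not contain $j$, so the row sizes are unchanged, and (D1) and (D2) persist.

If $p<i$, the pivot is unchanged and all rows containing $-p$ precede $i$. If $p\ge i$, then by (2) the negative of neither the old nor the new pivot occurs. In both cases (D3) holds and the remaining weights are unchanged.

**Case 2: $R_i\setminus R_{i+1}$ has a negative element.** Let $j\geq 1$ be largest with $-j\in R_i$. By (D1) and (D2), no later row contains $-b$ with $b\ge j$. Let $H$ be $x_i=-x_j$.

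*Deletion.* Removing $-j$ from $R_i$ preserves the axioms. If $j\neq p$, it lowers only $d_i$. If $j=p$, then $i=p+t$ and $R_i=\{1,\dots,i-1,-1,\dots,-p\}$. So $d_p=d_i$ is a largest weight, and the deletion lowers only $d_p$.

*Restriction.* Each row $u\le i$ contains $\pm a$ for all $1\le a\le\min(j,u-1)$. So the only possibly new hyperplane contributed by row $i$ is $x_j=0$. Also, apart from coordinate hyperplanes, the rows before $i$ define an arrangement invariant under signed permutations of $x_1,\dots,x_j$. We proceed in three steps.

1. Remove row $i$, add $0$ to $R_j$, and replace the entry $i$ by $-j$ in later rows.
2. The later rows containing $j$ and those containing $-j$ form nested intervals. Change the sign of $x_j$ if necessary, so that every row containing $-j$ contains $j$.
3. Move the coordinate $x_j$ to position $q=\min(j,p)$. For later rows, the sets $\{1\le a\le q:-a\in R_u\}$ decrease with $u$. Permute the first $q$ coordinates to make these sets initial segments.

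The coordinate hyperplanes now form an initial segment, and (D1) holds. For (D2) it remains to consider a later row that contained $-b$ with $p\le b<j$. Such a row contained $\pm1,\dots,\pm b$ and, by (D3), both $j$ and $i$. So after step 1 it contains $\pm j$, as required.

All remaining rows after position $j$ keep their sizes. We check (D3) and the weights in three subcases.

* **$j<p$.** Here $0$ was already in $R_j$, and $-p\notin R_i$. The last paragraph of Case 1 applies.

* **$j>p$.** The old pivot coordinate is still the pivot, now in position $p+1$, and (D3) persists. Its negative occurs in $t-2$ rows. The weights in positions $p,p+1$ change from $(2p-2+t,\ 2p-1)$ to $(2p-1,\ 2p+t-2)$. The other remaining weights are unchanged.

* **$j=p$.** Here $i=p+t$. If $t=1$, the weight in position $p$ stays $2p-1$, and by (2) the negative of the new pivot does not occur. So no remaining weight changes.

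  Let $t\ge2$. The new pivot is $p+1$. Its negative occurs in $t'\le t-2$ rows, all of which contained $-p$, so (D3) persists. Weights change only in positions $p$, $\ p+1$, and $u$ with $p+2+t'\le u<i$. In these positions they change from
  $$2p-2+t,\quad 2p-1,\quad u+p-2\qquad\text{to}\qquad 2p-1,\quad 2p+t',\quad u+p-1 .$$
  Both lists consist of $2p-1$ and the integers from $2p+t'$ to $2p+t-2$.

In each subcase the multiset of weights loses exactly $d_i$. ∎

*Proof of Theorem C.* Terao's addition theorem [OT, Theorem 4.51] says the following. If the deletion of $H$ is free with exponents $(d_1,\dots,d_{n-1},d_n-1)$ and the restriction to $H$ is free with exponents $(d_1,\dots,d_{n-1})$, then the arrangement is free with exponents $(d_1,\dots,d_n)$.

By Proposition 8 and induction on the number of hyperplanes, every diagram arrangement is inductively free, and its exponents are its weights. Restricting repeatedly to the hyperplane given by Proposition 8 removes a largest exponent each time. So every diagram arrangement, and in particular every classical ideal arrangement, is ind-flag-accurate.

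The exceptional root systems have rank at most 8, so their ideal arrangements are flag-accurate by [MRT, Theorem 4.8]. Flag-accuracy is preserved by products, which covers the reducible root systems. ∎
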